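\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathfrak H}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M_{1,1}}
\newcommand{\Mbar}{\overline{\mathcal M}_{1,1}}
\newcommand{\VV}{\mathscr V}
\newcommand{\D}{\mathcal D}
\newcommand{\Sn}{\mathsf S}
\newcommand{\Tn}{\mathsf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}

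\begin{document}

\title[Eichler integrals and de Rham cohomology]{Eichler integrals with a moving base point and the de Rham cohomology of $\mathcal M_{1,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11F11, 14F40; Secondary 11F67}

\begin{abstract}
We give a short proof of the theorem of Brown and Hain that weakly holomorphic modular forms of level one, modulo the image of the Bol operator, compute the algebraic de~Rham cohomology over $\Q$ of the moduli stack of elliptic curves with symmetric power coefficients. The inverse isomorphism is a derivative of an Eichler integral whose base point is allowed to vary. It is verified by the fundamental theorem of calculus.
\end{abstract}

\maketitle

\section{Introduction}

Write $M_k^!$ for the space of modular forms of weight $k\in\Z$ for $\SL_2(\Z)$ which are holomorphic on the upper half plane $\HH$ and whose expansion in $q=e^{2\pi iz}$ lies in $\Q(\!(q)\!)$. Let $M_k\subset M_k^!$ consist of those with no pole at the cusp. The holomorphic forms account for only part of the cohomology of the modular curve. As with differentials of the second kind on an elliptic curve, the rest is obtained by allowing poles. This note gives a direct proof of that fact.

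To see where the proof comes from, recall the Eichler integral \cite{Eichler} of a form $f$ of weight $n+2$:
$$
\frac{1}{n!}\int_{z}^{w} f(t)\,(w-t)^n\,dt .
$$
Differentiating $n+1$ times in $w$ gives back $f(w)$. One usually fixes the base point $z$, and the integral then fails to be modular by a period polynomial. If instead $\SL_2(\Z)$ moves $z$ and $w$ together, the integral is exactly modular, of weight $0$ in $z$ and $-n$ in $w$. The same holds when the integrand is replaced by any invariant one-form with values in polynomials of degree $\le n$. Differentiating $n+1$ times therefore turns any such one-form into a scalar modular form.

\subsection{Statement of the theorem}
Let $\M$ be the moduli stack of elliptic curves over $\Q$, and $\VV$ the first relative de~Rham cohomology of its universal curve. The bundle $\VV_n=\Sym^n\VV$ carries the Gauss--Manin connection $\nabla$. A form $f\in M^!_{n+2}$ defines a class
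$$
\varpi(f)=\Big[f\,\Tn^n\,\frac{dq}{q}\Big]\ \in\ H^1_\dR(\M;\VV_n),
$$
where $\Tn$ is the class of $dx/y$ (see \S\ref{sec:moduli}). Put $\D=q\,d/dq$. By Bol's identity, $\D^{n+1}$ maps $M^!_{-n}$ to $M^!_{n+2}$.

The following is the main theorem of Brown and Hain \cite{BH}. In higher level it is implicit in work of Scholl \cite{Scholl} and Coleman \cite{Coleman}, and was made explicit by Kazalicki and Scholl \cite{KS}. Other accounts and extensions appear in \cite{Candelori, Fonseca, BF, Bordignon}.

\begin{thm}\label{thm:main}
For every $n\ge0$, the map $\varpi$ induces an isomorphism of $\Q$-vector spaces
$$
M^!_{n+2}\big/\D^{n+1}M^!_{-n}\ \overset{\sim}{\To}\ H^1_\dR(\M;\VV_n).
$$
\end{thm}

We prove it by writing down the inverse. On $\HH$, a one-form with values in $\VV_n$ becomes $\Phi(z,w)\,dq/q$, where $\Phi$ is a polynomial of degree $\le n$ in $w$. The inverse sends it to
\begin{equation}\label{eq:R}
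R\Phi=\frac1{n!}\,\frac{\partial^{n+1}}{\partial w^{n+1}}\int_z^w\Phi(t,w)\,dt .
\end{equation}
Sections \ref{sec:background} and \ref{sec:dR} set up the standard dictionary, and Section \ref{sec:proof} contains the proof. Section \ref{sec:hodge}, which is not needed for the theorem, deduces a closed formula for the inverse and the description of the Hodge filtration stated in \cite{BH}.

\subsection{Comparison with earlier proofs}
The shortest earlier proofs that we know are those of \cite[\S\S4--5]{KS} and \cite{Fonseca}; see also \cite[Lemma~1]{Bordignon}. Like the proof in \cite{BH}, they go through the Hodge filtration on $\VV_n$. One shows, by Kodaira--Spencer, that $\nabla$ is bijective on the $n$ middle graded pieces. One cancels these pieces by an induction or a spectral sequence. This leaves a differential operator between the two outer pieces, which must then be identified with a multiple of $\D^{n+1}$ by a further calculation in a frame adapted to the cusp. That calculation is the ``heads and tails'' lemma of \cite{BH}, and in \cite{KS} it is quoted from \cite{Scholl}.

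None of these three steps occurs in our proof. It uses no filtration and no recursion, and it never computes the matrix of $\nabla$. The Bol operator needs no identification, since it is already present in \eqref{eq:R}. The one extra ingredient is an elementary growth condition at the cusp. We use neither the comparison with Betti cohomology, nor the Eichler--Shimura theorem, nor a count of dimensions. On the other hand, the filtration method also works in large positive characteristic, whereas ours passes through $\C$.

\begin{rem}
The tools are classical. The integral is Eichler's, the equivariance of the $(n+1)$st derivative is Bol's \cite{Bol}, and polynomial-valued forms were studied by Shimura and Kuga \cite{Shimura, KuSh}. Lemma~\ref{lem:dictionary} is a version of their known structure theory (cf.\ \cite{KuSh, Zemel}). It is also well known that the de~Rham complex and the Bol operator resolve the same analytic local system, and Section~\ref{sec:proof} is modelled on the usual comparison of two resolutions. What we have not seen elsewhere is the use of a moving base point to carry out this comparison on invariant global sections.
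\end{rem}

\section{Definitions and background}\label{sec:background}

Fix $n\ge0$. Throughout, $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is an element of $\SL_2(\Z)$. It satisfies
\begin{equation}\label{eq:mobius}
\gamma w-\gamma z=\frac{w-z}{(cz+d)(cw+d)},\qquad d(\gamma z)=\frac{dz}{(cz+d)^2}.
\end{equation}

\subsection{Weakly holomorphic modular forms}
Let $E_k$ be the Eisenstein series of weight $k$ with constant term $1$. Set $u=E_4/12$, $v=-E_6/216$ and $\Delta=u^3-27v^2$. We use three standard facts (see \cite{Zagier}). The first is that
$$
\bigoplus_k M^!_k=\Q[u,v,\Delta^{-1}]
$$
with $u,v$ algebraically independent, and likewise over $\C$. Thus $M^!_{k,\C}:=M^!_k\otimes\C$ is the space of all weakly holomorphic forms of weight $k$. The other two are the identities
\begin{align}
E_2(\gamma z)&=(cz+d)^2E_2(z)+\frac{12}{2\pi i}\,c\,(cz+d),\label{eq:E2}\\
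2u\,\D v-3v\,\D u&=\tfrac23\,\Delta.\label{eq:bracket}
\end{align}

For $f$ holomorphic on $\HH$, differentiation under the integral sign gives Cauchy's formula for a repeated primitive:
\begin{equation}\label{eq:cauchy}
\frac1{n!}\,\partial_w^{\,n+1}\int_z^w f(t)(w-t)^n\,dt=f(w).
\end{equation}
It implies Bol's identity. Write $(h|_k\gamma)(w)=(cw+d)^{-k}h(\gamma w)$.

\begin{lem}[Bol]\label{lem:bol}
If $h$ is holomorphic on $\HH$, then $(h|_{-n}\gamma)^{(n+1)}=h^{(n+1)}|_{n+2}\gamma$. In particular $\D^{n+1}M^!_{-n}\subset M^!_{n+2}$.
\end{lem}

\begin{proof}
By Taylor's formula, $h(w)=p(w)+\frac1{n!}\int_{\gamma i}^w h^{(n+1)}(t)(w-t)^n dt$ for a polynomial $p$ of degree $\le n$. Replace $w,t$ by $\gamma w,\gamma t$ and use \eqref{eq:mobius}:
$$
(h|_{-n}\gamma)(w)=(cw+d)^np(\gamma w)+\frac1{n!}\int_i^w\big(h^{(n+1)}|_{n+2}\gamma\big)(t)\,(w-t)^n\,dt .
$$
The first term is a polynomial of degree $\le n$. Now apply \eqref{eq:cauchy}.
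\end{proof}

\subsection{Modular forms in two variables}
Call a holomorphic function $\Phi$ on $\HH\times\HH$ \emph{tame} if, for some $C>0$,
$$
|\Phi(z,w)|\le e^{C(|z|+|w|)}\qquad\text{whenever }\ \operatorname{Im}z,\ \operatorname{Im}w\ge C .
$$
This applies also to functions of $z$ or $w$ alone. Such a function of period $1$ is tame exactly when it is meromorphic at $q=0$. Tame functions form a $\C$-algebra containing $z$ and $w$. It is stable under restriction to the diagonal, under $\partial_z$ and $\partial_w$ (Cauchy's inequality on discs of radius $1$), and under
$$
(I\Phi)(z,w):=\int_z^w\Phi(t,w)\,dt
$$
(integrate along the straight segment).

\begin{defn}
Let $A_{k,l}$ be the space of tame functions such that
$$
\Phi(\gamma z,\gamma w)=(cz+d)^k(cw+d)^l\,\Phi(z,w)\qquad\text{for all }\gamma .
$$
Let $P_k\subset A_{k,-n}$ be the kernel of $\partial_w^{\,n+1}$, that is, the subspace of polynomials of degree $\le n$ in $w$.
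\end{defn}

The elements of $A_{0,l}$ which do not depend on $z$ are precisely the elements of $M^!_{l,\C}$. If $\Psi\in A_{0,l}$, then $\Psi(w,w)$ is one of them. Finally,
\begin{equation}\label{eq:maps}
I:A_{2,-n}\To A_{0,-n}\qquad\text{and}\qquad \partial_w^{\,n+1}:A_{0,-n}\To A_{0,n+2}.
\end{equation}
The first follows from the substitution $t\mapsto\gamma t$, and the second from Lemma~\ref{lem:bol} applied to $h=\Psi(\gamma z,\cdot)$.

\subsection{Elliptic curves and their periods}\label{sec:moduli}
References for this paragraph are \cite[\S2.2]{KM} and \cite[Appendix~1]{Katz}. The stack $\M$ is the quotient of $X=\operatorname{Spec}\Q[u,v,\Delta^{-1}]$ by the action of $\Gm$ defined by the weight. The universal curve is $y^2=4x^3-ux-v$, with $x,y$ of weights $2,3$. A quasi-coherent sheaf on $\M$ is a graded $\Q[u,v,\Delta^{-1}]$-module. Its global sections are the elements of weight $0$, and it has no higher cohomology, because $X$ is affine and $\Gm$ is linearly reductive.

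The module $\VV$ is free on $\Sn=[x\,dx/y]$ and $\Tn=[dx/y]$, of weights $1$ and $-1$. The module $\Omega^1_{\M}$ consists of the one-forms on $X$ that annihilate the Euler field $4u\,\partial_u+6v\,\partial_v$. As $u,v$ generate the unit ideal, it is free on
$$
\omega=\frac32\,\frac{2u\,dv-3v\,du}{\Delta},
$$
of weight $-2$. By \eqref{eq:bracket}, the map $(u,v):\HH\to X(\C)$ pulls $\omega$ back to $dq/q$.

The curve over $z\in\HH$ is $\E_z=\C/(\Z+z\Z)$, with $x=\wp/(2\pi i)^2$ and $y=\wp'/(2\pi i)^3$. Let $\ba,\bb$ be the cycles given by the lattice vectors $1,z$. The classical formula for the quasi-period of $\wp$, together with Legendre's relation, gives
\begin{equation}\label{eq:periods}
\int_\ba\Tn=2\pi i,\quad \int_\bb\Tn=2\pi i\,z,\quad
\int_\ba\Sn=2\pi i\,\frac{E_2}{12},\quad \int_\bb\Sn=2\pi i\,z\,\frac{E_2}{12}+1 .
\end{equation}
The Gauss--Manin connection differentiates periods: $\int_{\mathbf c}\nabla\xi=d\int_{\mathbf c}\xi$ for $\mathbf c=\ba,\bb$.

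\section{De Rham cohomology}\label{sec:dR}

For $k=0,2$ put
$$
L_k=\bigoplus_{j=0}^n M^!_{k+n-2j}\,\Sn^j\Tn^{n-j}.
$$
By \S\ref{sec:moduli}, the global sections of $\VV_n$ and $\VV_n\otimes\Omega^1_{\M}$ are $L_0$ and $L_2\,\omega$, and
$$
H^1_\dR(\M;\VV_n)=L_2\,\omega\big/\nabla L_0 .
$$
The class $\varpi(f)$ is that of $f\,\Tn^n\omega$, as in \cite{BH}.

Identify $\xi\in H^1(\E_z;\C)$ with the linear polynomial $\frac1{2\pi i}\big(w\int_\ba\xi-\int_\bb\xi\big)$. Taking products identifies $\Sym^nH^1(\E_z;\C)$ with the polynomials of degree $\le n$ in $w$, and turns $\nabla$ into $dz\,\partial_z$. By \eqref{eq:periods},
\begin{equation}\label{eq:ST}
\Tn=w-z,\qquad \Sn=\frac{E_2(z)}{12}\,(w-z)-\frac1{2\pi i}.
\end{equation}

\begin{lem}\label{lem:dictionary}
The substitution \eqref{eq:ST} is an isomorphism $L_k\otimes\C\to P_k$.
\end{lem}

\begin{proof}
By \eqref{eq:mobius} and \eqref{eq:E2} we have $\Tn\in A_{-1,-1}$ and $\Sn\in A_{1,-1}$, so the image lies in $P_k$. For each $z$, the $\Sn^j\Tn^{n-j}$ form a basis of the polynomials of degree $\le n$, so the map is injective. If $\Phi\in P_k$, then Taylor's formula and \eqref{eq:ST} give
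$$
\Phi=\sum_{m=0}^n\frac{(\partial_w^m\Phi)(z,z)}{m!}\;\Tn^m\Big(2\pi i\,\Big(\frac{E_2(z)}{12}\Tn-\Sn\Big)\Big)^{n-m},
$$
the last bracket being equal to $1$. Hence $\Phi=\sum_j f_j(z)\Sn^j\Tn^{n-j}$ with each $f_j$ tame. Comparing coefficients in the transformation law of $\Phi$ shows that $f_j$ has weight $k+n-2j$. Thus $f_j\in M^!_{k+n-2j,\C}$.
\end{proof}

We conclude that
\begin{equation}\label{eq:model}
H^1_\dR(\M;\VV_n)\otimes\C=P_2\big/\partial_zP_0,\qquad \varpi(f)=\big[f(z)(w-z)^n\big].
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The inverse map}
Let $R=\frac1{n!}\,\partial_w^{\,n+1}I$, as in \eqref{eq:R}. The fundamental theorem of calculus says that
\begin{equation}\label{eq:ftc}
\partial_z(I\Phi)=-\Phi,\qquad I(\partial_z\Psi)=\Psi(w,w)-\Psi(z,w).
\end{equation}

\begin{prop}\label{prop:key}
The operator $R$ maps $P_2$ onto $M^!_{n+2,\C}$ and sends $f(z)(w-z)^n$ to $f$. An element $\Phi\in P_2$ lies in $\partial_zP_0$ if and only if $R\Phi$ lies in $\D^{n+1}M^!_{-n,\C}$.
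\end{prop}

\begin{proof}
Let $\Phi\in P_2$. By \eqref{eq:maps}, $R\Phi\in A_{0,n+2}$. It does not depend on $z$, since $n!\,\partial_zR\Phi=-\partial_w^{\,n+1}\Phi=0$. So $R\Phi\in M^!_{n+2,\C}$. Formula \eqref{eq:cauchy} says that $R$ sends $f(z)(w-z)^n$ to $f$, so $R$ is onto.

Suppose that $\Phi=\partial_z\Psi$ with $\Psi\in P_0$. Then $g(w)=\Psi(w,w)$ lies in $M^!_{-n,\C}$, and
\begin{equation}\label{eq:exact}
n!\,R(\partial_z\Psi)=\partial_w^{\,n+1}(g-\Psi)=g^{(n+1)} .
\end{equation}

Conversely, suppose that $n!\,R\Phi=g^{(n+1)}$ with $g\in M^!_{-n,\C}$. Then $\Psi=g(w)-I\Phi$ lies in $A_{0,-n}$ and is killed by $\partial_w^{\,n+1}$. Hence $\Psi\in P_0$, and $\partial_z\Psi=\Phi$.
\end{proof}

\subsection{End of the proof}
By Proposition~\ref{prop:key} and \eqref{eq:model}, $R$ induces an isomorphism
$$
H^1_\dR(\M;\VV_n)\otimes\C\ \overset{\sim}{\To}\ M^!_{n+2,\C}\big/\D^{n+1}M^!_{-n,\C}
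$$
taking $\varpi(f)$ to the class of $f$. So the sequence of $\Q$-linear maps
$$
M^!_{-n}\xrightarrow{\ \D^{n+1}\ }M^!_{n+2}\xrightarrow{\ \varpi\ }H^1_\dR(\M;\VV_n)\To0
$$
becomes exact after tensoring with $\C$. It is therefore exact. \qed

\section{An explicit formula and the Hodge filtration}\label{sec:hodge}

Although $R$ is defined by an integral, it is a differential operator defined over $\Q$.

\begin{cor}\label{cor:formula}
For $0\le j\le n$ and $f\in M^!_{n+2-2j}$, the class of $f\,\Sn^j\Tn^{n-j}\omega$ is the image under $\varpi$ of
\begin{equation}\label{eq:formula}
R\big(f\,\Sn^j\Tn^{n-j}\big)=\sum_{m=0}^j(-1)^m\binom jm\frac{(n-m)!}{n!}\ \D^m\!\Big(f\,\Big(\frac{E_2}{12}\Big)^{j-m}\Big)\ \in\ M^!_{n+2}.
\end{equation}
\end{cor}

\begin{proof}
By \eqref{eq:cauchy} with $n-m$ in place of $n$, the operator $R$ sends $h(z)(w-z)^{n-m}$ to $\frac{(n-m)!}{n!}h^{(m)}$ for any holomorphic $h$. Now expand $\Sn^j$ using \eqref{eq:ST}. The resulting sum has rational Fourier coefficients.
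\end{proof}

The right-hand side of \eqref{eq:formula} is the known projection from quasimodular to modular forms (cf.\ \cite{NSZ}), applied to $f\,(E_2/12)^j$.

We now recall how the Hodge filtration is defined. The compactification $\Mbar$ is the quotient of $\mathbb A^2-\{0\}$ by $\Gm$. The frames $\Sn^j\Tn^{n-j}$ and $\Sn^j\Tn^{n-j}\omega$ extend the de~Rham complex to the logarithmic de~Rham complex $K$ on $\Mbar$, which has the same hypercohomology \cite{Deligne}. The subcomplex $F^pK$ is spanned by the frame elements of total degree $\ge p$ in $\Tn$ and $\omega$. The subspace $F^p\subset H^1_\dR(\M;\VV_n)$ is the image of $\mathbb H^1(\Mbar,F^pK)$. In particular $F^0$ is the whole space and $F^{n+2}=0$.

\begin{cor}
We have $F^1=\dots=F^{n+1}$, and $\varpi$ maps $M_{n+2}$ isomorphically onto this space.
\end{cor}

\begin{proof}
By definition $\varpi(M_{n+2})\subset F^{n+1}\subset F^1$. Cover $\Mbar$ by $\{\Delta\ne0\}$ and $\{u\ne0\}$. These sets and their intersection are quotients of affine schemes by $\Gm$, so a class in $F^1$ comes from a \v Cech cocycle. It is thus represented by some $\Phi\,\omega\in L_2\,\omega$ with
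$$
\Phi\,\omega=\Phi_0\,\omega+\nabla\Psi
$$
on the intersection, where $\Phi_0$ has coefficients in $\Q[u^{\pm1},v]$ and $\Psi$ is divisible by $\Tn$. Work on the half plane $\operatorname{Im}z>1$, where $u$ has no zero and the calculations \eqref{eq:exact} and \eqref{eq:formula} remain valid. Since $\Psi$ vanishes on the diagonal, \eqref{eq:exact} gives $R\Phi=R\Phi_0$. By \eqref{eq:formula} this has no pole at $q=0$. The class is therefore $\varpi(R\Phi)$ with $R\Phi\in M_{n+2}$.

For injectivity, let $g\in M^!_{-n}$ satisfy $\D^{n+1}g\in M_{n+2}$. Then $g$ has no pole at the cusp either. Having weight $\le0$, it is constant, and so $\D^{n+1}g=0$.
\end{proof}

\end{document}
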